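# Threshold Budgets in Discrete-Bidding Games in Strongly Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bidding game, two players move a token on a graph, and an auction decides who makes each move. The winner of the auction pays the bid to the loser. Under *discrete* bidding, bids are integers and the total budget is given in binary. The *threshold budget* of a vertex is the least budget with which Player 1 wins from it. Avni and Sadhukhan showed that finding thresholds is in NP and coNP for parity objectives, and later for mean-payoff objectives.

We show that both problems are in P, and that the number of arithmetic operations can be made independent of the total budget. More generally, for every prefix-independent objective, finding thresholds reduces to solving polynomially many small turn-based games with the same objective. We characterize the thresholds as the least fixed point of a nonexpansive map on an integer grid, and compute that point using the recent polynomial-time algorithm for $\ell_\infty$-contractions. Prefix independence cannot be dropped: energy discrete-bidding games with a given initial credit are EXPTIME-complete, while their turn-based counterparts are in P.

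## 1 Introduction

A *graph game* is played by two players who move a token along the edges of a finite graph. The resulting infinite path decides the winner. Such games underlie reactive synthesis, and the basic algorithmic task is to find the winner and a winning strategy. A class of games is specified by an *objective*, such as reachability, parity or mean-payoff, and by a rule that says who moves. In *turn-based* games, each vertex has an owner who moves from it.

In *bidding games* [LLPU96, LLP+99], the right to move is sold. Each player has a budget, the players bid simultaneously in every turn, and the higher bidder pays the opponent and moves. The question of who wins becomes the question of how much money is needed to win. This amount is the *threshold budget*.

**Continuous-bidding games.** When bids are real numbers, the threshold of a vertex in a reachability game is the average of the smallest and largest thresholds of its neighbors. These equations have a unique solution, which is the value of a stochastic game [LLP+99]. Parity games reduce to reachability games [AHC19].

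**Discrete-bidding games.** Develin and Payne [DP10] restricted the bids to integers. Ties are resolved by an *advantage* that passes between the players. Fine granularity means a large total budget $k$, so $k$ is written in binary. The game then has exponentially many configurations.

**Previous results.** Thresholds in reachability discrete-bidding games satisfy a rounded version of the average property [DP10]. Aghajohari, Avni and Henzinger [AAH21] proved determinacy for Muller objectives. They also showed, for transducer-based tie-breaking, that bidding games with *unary* budgets have the same complexity as turn-based games.

For binary budgets, Avni and Sadhukhan [AS25a] proved that parity thresholds satisfy the rounded average property, that this property does not determine them, and that finding them is in NP and coNP. They obtained the same bound for mean-payoff objectives in [AS25b]. To our knowledge, this is the best known bound, even for reachability.

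Turn-based games have since been settled. Fixed points of $\ell_\infty$-contractions were shown to be computable with polynomially many queries [CLY24], then in quasi-polynomial time [SF26], and finally in polynomial time by OpenAI [Ope26]; see Fearnley's exposition [Fea26]. This puts turn-based parity, mean-payoff and simple stochastic games in P.

These results do not directly cover discrete bidding. The configuration graph is exponentially large. The rounded average is an integer map that can expand distances. It also has many fixed points, and the parity thresholds need be neither the least nor the greatest.

**Our results.** We show that thresholds in parity and mean-payoff discrete-bidding games can be computed in polynomial time (Corollary 12). This includes the frugal-parity games of [AS25a]. It follows from a general reduction (Theorem 11): for every prefix-independent objective, polynomially many calls to a solver for turn-based games with $O(|V|+|E|)$ vertices suffice.

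The starting point is the verification step of [AS25a], which uses a turn-based game to test a function that has the average property. We define a turn-based *local game* for an arbitrary candidate vector, and let Player 1 choose his bids freely in it. We then raise the candidate by one wherever he loses. If each vertex has two coordinates, one for each holder of the advantage, this update is monotone and nonexpansive, and its least fixed point gives the thresholds. We find that fixed point by interpolating the update, calling the contraction algorithm as a black box, and rounding.

We then remove the dependence on $k$: the numbers of turn-based games and of arithmetic operations can be bounded by a polynomial in $|V|$ alone (Theorem 16). For parity and mean-payoff objectives the algorithm is strongly polynomial.

Finally, we show that the reduction does not extend to all objectives. For energy objectives with a given initial credit, studied in [AS25b], deciding the winner is EXPTIME-complete (Theorem 18).

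## 2 Preliminaries

Inequalities, minima, maxima and floors of vectors are taken coordinatewise. A scalar added to a vector is added to every coordinate. We write $\|\cdot\|$ for the maximum norm.

### 2.1 Bidding games

An *arena* is a directed graph $\langle V,E\rangle$ together with a total budget $k\in\mathbb N$. Let $n=|V|$, and let $N(v)$ be the set of out-neighbors of $v$.

We use the rules of [AS25a] in an integer encoding. A budget or bid of $m$ is written as $2m$, and $m^*$, meaning $m$ together with the advantage, is written as $2m+1$. Put $K=2k+2$.

A *configuration* is a pair $\langle v,B\rangle$ with $0\le B<K$. Player 1's budget is $B$ and Player 2's is $K-1-B$. Exactly one of the two budgets is odd, and its owner holds the advantage.

In each turn, both players simultaneously choose a neighbor of $v$ and a nonnegative integer bid that does not exceed their budget. The player without the advantage must bid an even number. The higher bid wins, and equal bids are won by the player without the advantage. The winner pays the bid to the opponent and moves the token to the chosen neighbor.

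### 2.2 Objectives and threshold budgets

A game is a tuple $\mathcal G=\langle V,E,k,S,\mathrm{fr},\mathcal O\rangle$. Here $S$ is the set of *sinks*, which are the vertices without outgoing edges, and $\mathrm{fr}:S\to\{0,\dots,K\}$ gives *frugal targets*. The objective $\mathcal O$ is a Borel set of infinite paths.

Player 1 wins a play that ends in $\langle s,B\rangle$ with $s\in S$ iff $B\ge \mathrm{fr}(s)$. He wins an infinite play iff its path is in $\mathcal O$. Strategies are pure and may depend on the history. A strategy is *winning* if it wins against every strategy of the opponent.

The objective is *prefix-independent* if deleting a finite prefix of a path never changes its membership in $\mathcal O$. The main examples are:

- **Frugal reachability and safety:** $\mathcal O$ is empty, or contains all infinite paths, respectively.
- **Frugal parity:** vertices have integer indices, and the largest index seen infinitely often must be odd.
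- **Mean-payoff:** edges have integer weights, given in binary, and the lower limit of the average weight must be nonnegative.

**Definition 1 (Threshold budgets).** The *threshold* of $v$ is a number $\mathrm{Th}(v)\in\{0,\dots,K\}$ such that Player 1 wins from $\langle v,B\rangle$ when $B\ge\mathrm{Th}(v)$, and Player 2 wins otherwise.

A *turn-based $\mathcal O$-game* is a finite game in which the players alternate and Player 1's vertices are labeled by elements of $V$, so that the labels along a play form a path. A play either ends in a sink that is won by a designated player, or is infinite and is won by Player 1 iff its path of labels is in $\mathcal O$.

For parity and mean-payoff objectives, these are ordinary parity and mean-payoff games. For parity, give Player 2's vertices the least index. For mean-payoff, give Player 1's moves weight $0$ and put the weight of the traversed edge on Player 2's move.

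### 2.3 Algorithms that we use

An *$\varepsilon$-fixed point* of a map $g$ is a point $x$ with $\|g(x)-x\|\le\varepsilon$. The map is *nonexpansive* if $\|g(x)-g(y)\|\le\|x-y\|$ for all $x,y$.

**Theorem 2** ([Ope26, Sec. 6]; [Fea26, Thm. 4.1]). *Given oracle access to $g:[0,1]^d\to[0,1]^d$ with $\|g(x)-g(y)\|\le\lambda\|x-y\|$, where $\lambda<1$, an $\varepsilon$-fixed point can be found deterministically in time polynomial in $d$, $\log(1/\varepsilon)$ and $\log(1/(1-\lambda))$.*

We apply this to a nonexpansive self-map $g$ of a box with sides of length at most $R$. Translate the box into $[0,R]^d$, and let $\pi$ be coordinatewise truncation to the box. The map $(1-\frac{\varepsilon}{2R})\,g\circ\pi$ is a contraction of $[0,R]^d$. If $x$ is an $\varepsilon/2$-fixed point of it, then $\pi(x)$ is an $\varepsilon$-fixed point of $g$. The running time is polynomial in $d$ and $\log(R/\varepsilon)$.

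We call an algorithm *strongly polynomial* if it performs $\mathrm{poly}(n)$ arithmetic operations on numbers whose length is polynomial in the input length. Comparisons and division with remainder count as operations.

We use two further results.

- **Turn-based games** [Ope26], [Com26, Thm. 1]. Winning regions and memoryless winning strategies in turn-based parity and mean-payoff games can be computed in strongly polynomial time.
- **Compression** [FT87]. Given $w\in\mathbb Z^r$ and $D\in\mathbb N$, one can compute $\tilde w\in\mathbb Z^r$ with $\mathrm{poly}(r,\log D)$ bits such that $c\cdot w$ and $c\cdot\tilde w$ have the same sign for all $c\in\mathbb Z^r$ with $\|c\|_1\le D$. This takes $\mathrm{poly}(r,\log D)$ operations on numbers of polynomial length.

## 3 Thresholds for Prefix-Independent Objectives

In Sections 3–5, fix a game $\mathcal G$ with a prefix-independent objective. This section replaces $\mathcal G$ by a turn-based game whose moves are invariant under adding money. Existence of thresholds and the average property are known for the standard objectives [DP10, AAH21, AS25a, AS25b]. We give short proofs in the generality that we need. Letting one player reveal his action first is the method of [AAH21]; see also [BBL21].

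### 3.1 A game with open bids

For $v\notin S$, let $\mathrm{lo}(v)=0$ and $\mathrm{hi}(v)=K$. For $s\in S$, let $\mathrm{lo}(s)=\mathrm{hi}(s)=\mathrm{fr}(s)$.

The positions of the *open game* $\Gamma$ are all pairs $\langle v,B\rangle\in V\times\mathbb Z$. A position is *lost* if $B<\mathrm{lo}(v)$, *won* if $B\ge\mathrm{hi}(v)$, and *live* otherwise. Play stops at a won or lost position, with that result for Player 1. Infinite plays are decided by $\mathcal O$.

At a live position $\langle v,B\rangle$, Player 1 announces an *action* $\langle b,u\rangle$, where $u\in N(v)$, $b\in\mathbb N$, and $b$ is even if $B$ is even. Player 2 then chooses an *outcome* in one of two ways.

- She *concedes*, and play moves to $\langle u,B-b\rangle$.
- She *outbids*, and play moves to $\langle w,B+b'\rangle$ for a $w\in N(v)$ of her choice. If $B$ is even, $b'$ is any integer with $b'>b$. If $B$ is odd, $b'$ is any even integer with $b'\ge b$.

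Bids are not bounded by budgets in $\Gamma$; a player who overdraws loses. Hence, for any integer $c$, the live positions $\langle v,B\rangle$ and $\langle v,B+2c\rangle$ have the same actions, and their outcomes differ by a shift of $2c$. We call this *shift invariance*.

Let $\mathrm{odd}(m)$ be the least odd integer that is at least $m$. The least budget that can result from outbidding is $\mathrm{odd}(B+b)$.

**Lemma 3.** *If Player 1 wins $\Gamma$ from $\langle v,B\rangle$, then he wins from $\langle v,B'\rangle$ for every $B'\ge B$.*

*Proof.* He maintains a shadow play that follows his winning strategy, visits the same vertices as the real play, and has a budget $B$ that is at most the real budget $B'$.

Suppose both positions are live and the strategy chooses $\langle b,u\rangle$. He plays $\langle \bar b,u\rangle$, where $\bar b=b$ unless $b$ is odd and $B'$ is even. In that case $B$ is odd, so $B'>B$, and he takes $\bar b=b+1$.

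If Player 2 concedes, she also concedes in the shadow play, and $B'-\bar b\ge B-b$. If she outbids and moves to $w$, the shadow moves to $\langle w,\mathrm{odd}(B+b)\rangle$, and the real budget is at least $\mathrm{odd}(B'+\bar b)\ge \mathrm{odd}(B+b)$.

So the real position is never lost, and it is won whenever the shadow position is. If the real play is infinite, it has the same path as the shadow play. ∎

Let $T(v)\in[\mathrm{lo}(v),\mathrm{hi}(v)]$ be the least $B$ such that Player 1 wins $\Gamma$ from $\langle v,B\rangle$.

### 3.2 Existence of thresholds and the average property

**Lemma 4.** *Thresholds exist in $\mathcal G$, and $\mathrm{Th}=T$.*

*Proof.* A winning Player 1 strategy in $\Gamma$ never bids more than his budget, since Player 2 could concede. It is therefore legal in $\mathcal G$. Every turn of $\mathcal G$ produces an outcome of $\Gamma$, so the strategy wins in $\mathcal G$.

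Now suppose the initial budget is below $T(v)$. By Borel determinacy [Mar75], Player 2 has a winning strategy $\tau$ in $\Gamma$. In $\mathcal G$, she maintains a shadow play of $\Gamma$ that follows $\tau$, visits the same vertices, and has a budget $B$ that is at least the real budget $B'$. Maintaining it suffices to win.

At a vertex $v\notin S$ we have $0\le B'\le B<K$, so the shadow position is live. Let $b$ be the least available bid such that $\tau$ concedes to $\langle b,u\rangle$ for every $u\in N(v)$. It exists because $\tau$ cannot outbid a bid of $K$ without losing.

If $b=0$, she bids $0$. The token moves to some $u$ and the real budget does not increase. The shadow moves to $\langle u,B\rangle$.

Otherwise, let $b_0$ be the available bid preceding $b$, and put $h=\mathrm{odd}(B+b_0)$. For both parities of $B$ we have $h+1\ge B+b$. The strategy $\tau$ outbids some action with bid $b_0$, moving to a position $\langle w,B''\rangle$ with $h\le B''<K$. In $\mathcal G$, Player 2 bids $h-B'$ and chooses $w$. This bid is within her budget, and it is even if $B'$ is odd.

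- If she wins the bidding, the real play moves to $\langle w,h\rangle$ and the shadow moves to $\langle w,B''\rangle$.
- If she loses, Player 1 has bid at least $h-B'+1$. Indeed, she wins ties when $B'$ is odd, and no tie is possible when $B'$ is even. He moves to some $u$, and his budget is at most $2B'-h-1\le B-b$. The shadow moves to $\langle u,B-b\rangle$. ∎

In our encoding, the average property of [DP10] is a single formula.

**Lemma 5.** *For $v\notin S$, let $\alpha$ and $\beta$ be the minimum and maximum of $T$ on $N(v)$. Then*
$$T(v)=\lceil \alpha/2\rceil+\lfloor \beta/2\rfloor. \tag{1}$$

*Proof.* By prefix independence, a live position $\langle v,B\rangle$ is winning iff some action has only winning outcomes. This means that some available $b$ satisfies $B-b\ge\alpha$ and $\mathrm{odd}(B+b)\ge\beta$, or equivalently
$$2\lfloor\beta/2\rfloor-B\le b\le B-\alpha .$$
These inequalities imply $B\ge\lceil\alpha/2\rceil+\lfloor\beta/2\rfloor$. Conversely, if that bound holds, then $B\ge\alpha$, and $b=\max(0,2\lfloor\beta/2\rfloor-B)$ satisfies the inequalities and is even when $B$ is. Both sides of (1) lie in $[0,K]$, so they are equal. ∎

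## 4 Finding Threshold Budgets is in P

Shift invariance holds for whole units of money, but not for the advantage. We therefore move the advantage into the state.

Let $Q=V\times\{0,1\}$ be the set of *types*. We write the position $\langle v,2m+a\rangle$ as $(q,m)$, where $q=(v,a)$. Let $L_q$, $U_q$ and $\theta_q$ be the least integers $m$ for which $2m+a$ is at least $\mathrm{lo}(v)$, $\mathrm{hi}(v)$ and $T(v)$, respectively. Then
$$0\le L\le\theta\le U\le k+1,\qquad \theta_{v,0}=\lceil T(v)/2\rceil,\qquad \theta_{v,1}=\lfloor T(v)/2\rfloor .$$
For $v\notin S$ we have $L_q=0$ and $U_q=k+1$. Since $T(v)=\theta_{v,0}+\theta_{v,1}$, it suffices to compute $\theta$. We write $[L,U]$ for the set of integer vectors between $L$ and $U$.

### 4.1 From bidding games to local games

Think of $x\in[L,U]$ as a guess of $\theta$. The local game stops as soon as Player 1's money departs from the guess, and he wins if it departs upwards.

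**Definition 6 (Local game).** The game $\Gamma_x$ has the moves and the objective of $\Gamma$. A position $(q,m)$ is *lost* if $m<x_q$, *won* if $m>x_q$ or $m\ge U_q$, and *live* otherwise. Define
$$H(x)_q=\begin{cases}x_q&\text{if Player 1 wins $\Gamma_x$ from $(q,x_q)$,}\\ x_q+1&\text{otherwise.}\end{cases}$$

Thus $H(x)_q$ is the least $m$ such that Player 1 wins $\Gamma_x$ from $(q,m)$, and $x\le H(x)\le U$. Every live position of $\Gamma_x$ is live in $\Gamma$.

**Lemma 7.** *The vector $H(x)$ can be computed with $\mathrm{poly}(n)$ arithmetic operations and the solution of one turn-based $\mathcal O$-game with $O(|V|+|E|)$ vertices.*

*Proof.* The game $\Gamma_x$ has at most $2n$ live positions. Actions with a lost outcome can be discarded.

Suppose that conceding to $\langle b,u\rangle$ leads to $(q',m')$ with $m'\ge x_{q'}+2$. Then $\langle b+2,u\rangle$ is at least as good for Player 1: conceding still leads to a won position, and the set of outbidding outcomes shrinks. So it suffices to keep the actions with $m'\in\{x_{q'},x_{q'}+1\}$. There are at most four for each live position and each $u$.

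For a given action and type $q'$, the outbidding outcomes of type $q'$ are either none, or all $(q',m')$ with $m'$ above an explicit bound. We can therefore test for lost outcomes and list the live ones with $O(n)$ operations.

Take a Player 1 vertex for each live position and a Player 2 vertex for each kept action, and merge the won positions into one sink. A position with no kept action is losing for Player 1. ∎

### 4.2 The thresholds are a least fixed point

**Lemma 8.** *For all $x,y\in[L,U]$ and all integers $c\ge0$,*
$$x\le y+c\quad\Longrightarrow\quad H(x)\le H(y)+c. \tag{2}$$

*Proof.* Player 1 wins $\Gamma_y$ from $(q,H(y)_q)$. By shift invariance, he can copy this strategy in $\Gamma_x$ from $(q,H(y)_q+c)$, so that the two plays always differ by exactly $c$ units of money.

If $(q',m)$ is not lost in $\Gamma_y$, then $m+c\ge y_{q'}+c\ge x_{q'}$, so $(q',m+c)$ is not lost in $\Gamma_x$. If $(q',m)$ is won in $\Gamma_y$, then $m+c>x_{q'}$ or $m+c\ge U_{q'}$, so $(q',m+c)$ is won in $\Gamma_x$.

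Hence either the play of $\Gamma_x$ reaches a won position, or both plays are infinite and have the same path, which is in $\mathcal O$. ∎

In particular, $H$ is monotone. The second half of the next proof adapts the spare-change argument of [AS25a].

**Lemma 9.** *The vector $\theta$ is the least fixed point of $H$.*

*Proof.* Take a winning strategy in $\Gamma$ from $(q,\theta_q)$. By prefix independence, every position $(q',m)$ that it reaches is winning in $\Gamma$, so $m\ge\theta_{q'}$. The same strategy therefore avoids the lost positions of $\Gamma_\theta$, and its infinite plays satisfy $\mathcal O$. Hence $H(\theta)=\theta$.

Now let $H(x)=x$. We show that Player 1 wins $\Gamma$ from every $(q,x_q)$, which gives $\theta\le x$. Call $m-x_q$ the *spare change* of $(q,m)$.

Player 1 plays in phases. A phase starts at a live position $(q,m)$ of $\Gamma$ with spare change $c\ge0$. During the phase, he follows a winning strategy of $\Gamma_x$ from $(q,x_q)$, shifted by $c$. The simulated play is never lost, so the spare change stays at least $c$. Since $x\ge L$, the real play is never lost either.

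Suppose the simulated play reaches a won position $(q',m')$ while the real position is still live. Then $m'\le m'+c<U_{q'}$, so $m'>x_{q'}$. The spare change has strictly increased, and a new phase starts.

The spare change of a live position is at most $k$, so there are finitely many phases. If the real play is infinite, the path of its last phase is in $\mathcal O$. By prefix independence, so is the whole path. ∎

### 4.3 Computing the least fixed point

Iterating $H$ from $L$ reaches $\theta$, but may take $\Omega(k)$ steps. Instead, we extend $H$ to real vectors and add a small downward drift, which singles out the least fixed point. The extension is the standard piecewise-linear interpolation on the Freudenthal triangulation, also known as the Lovász extension. It was used for Tarski fixed points in [EPRY20].

**Lemma 10.** *Let $[L,U]\subseteq\mathbb Z^d$ be any box with sides of length at most $R$, where $R\ge2$. Let $H$ be a self-map of the box that satisfies (2) and $H(x)\ge x$ for all $x$. Given oracle access to $H$, its least fixed point can be found in time polynomial in $d$ and $\log R$, apart from translating queries and answers by $L$.*

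*Proof.* The least fixed point $\theta$ exists because $H$ is monotone. For a real vector $x$ with $L\le x\le U$, define
$$\hat H(x)=\int_0^1 H(\lfloor x+t\rfloor)\,dt .$$
For $t\in[0,1)$, the vector $\lfloor x+t\rfloor$ lies in $[L,U]$ and takes at most $d+1$ values, found by sorting the fractional parts of $x$. So $\hat H(x)$ can be computed exactly with $d+1$ queries. Also, $\hat H$ agrees with $H$ on integer vectors.

We claim that $\hat H$ satisfies (2) for all real $c\ge0$. Let $x\le y+c$, and write $t+c=j+t'$ with $j\in\mathbb N$ and $t'\in[0,1)$. Then $\lfloor x+t\rfloor\le\lfloor y+t'\rfloor+j$, so
$$H(\lfloor x+t\rfloor)\le H(\lfloor y+t'\rfloor)+j .$$
When $t$ is uniform in $[0,1)$, so is $t'$, and the mean of $j$ is $c$. Integrating proves the claim. In particular, $\hat H$ is nonexpansive.

Let $\varepsilon=1/(5d)$ and
$$g(x)=\max\big(L,\ \hat H(x)-2\varepsilon\big).$$
This is a nonexpansive self-map of the real box. Use Theorem 2 to find an $\varepsilon$-fixed point $x$ of $g$.

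First, $x\le\theta+\varepsilon$. Otherwise, let $c=\max_i(x_i-\theta_i)>\varepsilon$ be attained at $i$. The claim gives $\hat H(x)\le\theta+c$, and hence
$$g(x)_i\le\max(\theta_i,\ \theta_i+c-2\varepsilon)<\theta_i+c-\varepsilon=x_i-\varepsilon ,$$
a contradiction. It follows that $z_t=\lfloor x+t\rfloor$ satisfies $z_t\le\theta$ for all $t<1-\varepsilon$.

Second, $\hat H(x)\le g(x)+2\varepsilon\le x+3\varepsilon$. Since $\int_0^1z_t\,dt=x$, we get
$$\int_0^1\sum_{i=1}^d\big(H(z_t)-z_t\big)_i\,dt\le 3d\varepsilon .$$
The integrand is a nonnegative integer, and it vanishes exactly when $z_t$ is a fixed point. So $z_t$ is a fixed point for all $t$ outside a set of measure at most $3d\varepsilon$.

Since $3d\varepsilon+\varepsilon<1$, some $z_t$ is a fixed point with $z_t\le\theta$, and thus equals $\theta$. We test the at most $d+1$ vectors $z_t$ and return the least one that is fixed. ∎

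Combining Lemmas 7–10, with $d=2n$ and $R=k+2$, gives the reduction.

**Theorem 11.** *The thresholds of a discrete-bidding game with a prefix-independent objective $\mathcal O$ can be computed deterministically in time polynomial in $|V|$ and $\log k$, given an oracle that solves turn-based $\mathcal O$-games with $O(|V|+|E|)$ vertices.*

**Corollary 12.** *Thresholds in frugal-parity and mean-payoff discrete-bidding games can be computed in polynomial time. So can winning strategies for both players whose action depends only on the current vertex and on who holds the advantage.*

*Proof.* The local games are parity or mean-payoff games, so the oracle runs in polynomial time. Compute a memoryless strategy that wins $\Gamma_\theta$ from all live positions, and use it in every phase of the proof of Lemma 9. The resulting action depends only on the type. For Player 2, exchange the players, complement $\mathcal O$, and replace $\mathrm{fr}$ by $K-\mathrm{fr}$. ∎

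## 5 Removing the Dependence on the Total Budget

The budget affects the number of queries in Lemma 10 only through the size of the box. We now locate $\theta$ in a box with sides of length $2^{n+1}$. The idea is that thresholds in a bottom strongly-connected component (BSCC) are close to $0$ or to $K$. Elsewhere, they are close to the solution of the continuous average equations.

### 5.1 Approximation by the continuous average property

For $x\in\mathbb R^V$ and $v\notin S$, let
$$A(x)_v=\tfrac12\Big(\min_{u\in N(v)}x_u+\max_{u\in N(v)}x_u\Big).$$
By (1), $|T(v)-A(T)_v|\le\frac12$.

Let $Z\subseteq V$ be a set that is reachable from every vertex; in particular $S\subseteq Z$. Call $y\in\mathbb R^V$ a *Richman function* if $y_v=A(y)_v$ for all $v\notin Z$. An edge $(v,u)$ with $v\notin Z$ is *descending* if $u$ minimizes $y$ on $N(v)$. The next lemma is a quantitative form of the uniqueness argument of [LLP+99].

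**Lemma 13.** *Let $y$ be a Richman function. Every vertex has a descending path to $Z$. Moreover, if $|x_v-A(x)_v|\le\delta$ for all $v\notin Z$, then*
$$\|x-y\|\le\max_{z\in Z}|x_z-y_z|+2^n\delta .$$

*Proof.* Suppose the set of vertices reachable from some vertex by descending edges misses $Z$. Let $X$ consist of its vertices with the least value of $y$. A vertex $v\in X$ has no neighbor of smaller value. Since $y_v=A(y)_v$, all its neighbors have value $y_v$. So all its edges are descending and lead into $X$. Thus $Z$ is not reachable from $X$, a contradiction.

For the second claim, let $M=\max_v(x_v-y_v)$ and $e_v=M-(x_v-y_v)$. For a descending edge $(v,u)$,
$$2(x_v-y_v)\le 2\delta+\Big(\max_{N(v)}x-\max_{N(v)}y\Big)+\Big(\min_{N(v)}x-\min_{N(v)}y\Big)\le2\delta+M+(x_u-y_u).$$
That is, $e_u\le2e_v+2\delta$.

Start at a vertex with $e_v=0$, and follow a descending path of length at most $n-1$ to some $z\in Z$. Then $e_z\le2^n\delta$, so $M\le x_z-y_z+2^n\delta$. The same argument for $-x$ and $-y$ gives the other bound. ∎

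**Lemma 14.** *Every $w\in\mathbb Z^Z$ extends to a unique Richman function, which can be computed in strongly polynomial time.*

*Proof.* With the values on $Z$ fixed to $w$, the map $A$ is a nonexpansive self-map of $[\min w,\max w]^{V\setminus Z}$. It has a fixed point by Brouwer's theorem, and the fixed point is unique by Lemma 13.

Compress $w$ to $\tilde w$ with $D=2\cdot4^n$, and let $\tilde y$ be the Richman function that extends $\tilde w$. For $v\notin Z$, let $v^+$ maximize $\tilde y$ on $N(v)$, and let $v^-$ be the next vertex on a shortest descending path to $Z$.

The random walk that moves to $v^-$ and $v^+$ with equal probability reaches $Z$ almost surely. Hence the linear system
$$2y_v=y_{v^-}+y_{v^+}\quad(v\notin Z),\qquad y|_Z=w$$
has the unique solution $Pw$, where $P$ is the matrix of hitting probabilities. Likewise $\tilde y=P\tilde w$. By Hadamard's inequality, the determinant $\Delta$ of the system satisfies $|\Delta|\le4^n$. By Cramer's rule, $\Delta P$ is an integer matrix.

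The entries of $\tilde y$ thus have denominators at most $4^n$. Use Theorem 2 to find a $2^{-5n-2}$-fixed point of $A$ with boundary values $\tilde w$. By Lemma 13, it is within $16^{-n}/4$ of $\tilde y$, so continued fractions recover $\tilde y$ exactly. From $\tilde y$ we obtain the vertices $v^\pm$ and the matrix $P$. All this takes $\mathrm{poly}(n)$ time.

The difference of two rows of $\Delta P$ is an integer vector of $\ell_1$-norm at most $D$. So $Pw$ orders the vertices in the same way as $P\tilde w$. Therefore $v^-$ and $v^+$ are also extreme neighbors for $Pw$, and $Pw$ is the required function. ∎

### 5.2 Bottom components

**Lemma 15.** *Let $C$ be a BSCC that is not a sink, and let $T_k$ be the thresholds on $C$ when the total budget is $k$. Exactly one of the following holds.*

1. *For every $k\ge2^n$, we have $T_k\le2^n$ on $C$.*
2. *For every $k\ge2^n$, we have $T_k\ge2k+2-2^n$ on $C$.*

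*Proof.* The cases are exclusive because $2k+2-2^n>2^n$. Restrict the game to $C$, and let $\theta^k$ be the vector that corresponds to $T_k$. Applying Lemma 13 with $Z$ a single vertex and $y$ constant shows that any two values of $T_k$ differ by at most $2^{n-1}$.

Call $k$ *low* if $\theta^k\le k$ in every coordinate. If $k$ is not low, then $\max T_k\ge2k+1$, and the bound in Case 2 holds for this $k$.

For $0\le x\le k$, the clause $m\ge U_q$ in Definition 6 is redundant. So within this range, $\Gamma_x$ does not depend on $k$, and adding a constant to $x$ gives an isomorphic game.

Let $k$ be low. If $\theta^k\ge1$, then $\theta^k-1$ would be a fixed point of $H$, contradicting Lemma 9. So $\min T_k\le1$, and $T_k\le 1+2^{n-1}\le2^n$.

For every $k'\ge2^n$ we then have $\theta^k\le k'$, so $\theta^k$ is also a fixed point for the total budget $k'$. Lemma 9 gives $\theta^{k'}\le\theta^k$, so $k'$ is low. Hence either all $k\ge2^n$ are low, or none is. ∎

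### 5.3 The algorithm

**Theorem 16.** *The thresholds of a discrete-bidding game with a prefix-independent objective $\mathcal O$ can be computed by a strongly polynomial algorithm that solves $\mathrm{poly}(|V|)$ turn-based $\mathcal O$-games, each with $O(|V|+|E|)$ vertices, through an oracle. For frugal-parity and mean-payoff objectives, thresholds can be computed in strongly polynomial time.*

*Proof.* If $k\le2^n$, use Theorem 11. Otherwise, let $Z$ contain one vertex of each BSCC, and define $w\in\mathbb Z^Z$ as follows. For a sink $z$, let $w_z=\mathrm{fr}(z)$. For any other $z$, solve its BSCC with total budget $2^n$ using Theorem 11. This reveals which case of Lemma 15 holds. Let $w_z=0$ in Case 1 and $w_z=K$ in Case 2.

Compute the Richman function $y$ that extends $w$, using Lemma 14. Lemma 13 gives $\|T-y\|\le2^n+2^{n-1}$, and therefore
$$|\theta_{v,a}-y_v/2|\le2^n\qquad\text{for all }(v,a)\in Q.$$

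Let $[L',U']$ be the box of vectors in $[L,U]$ that satisfy these bounds. On it, define $H'(x)=\min(H(x),U')$. This is a self-map of $[L',U']$ that satisfies the hypotheses of Lemma 10 and fixes $\theta$.

If $x\le\theta$ is a fixed point of $H'$, then $H(x)\le H(\theta)=\theta\le U'$. So $H(x)=H'(x)=x$, and $x=\theta$ by Lemma 9. Thus $\theta$ is the least fixed point of $H'$, and Lemma 10 finds it with $R=2^{n+1}$.

The last statement follows by using the strongly polynomial turn-based solvers of Section 2.3. ∎

## 6 Energy Games with a Given Credit are EXPTIME-Complete

In an *energy* game, edges have integer weights and an initial credit is given, all in binary. Player 1 wins iff the credit plus the weight of every prefix is nonnegative. This objective is not prefix-independent. Turn-based energy games reduce to mean-payoff games [BFL+08] and are therefore in P.

We show that under discrete bidding, the budget can serve as a second exact counter. Two opposite counters can test an equality, as in multiweighted energy games [FJLS11]. The difficulty is that (1) averages, whereas we need minima, maxima and exact additions. We obtain these from the rounding in (1).

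### 6.1 Countdown games

A *countdown game* has a finite set of states and transitions $(p,d,p')$, where the *duration* $d$ is a positive integer given in binary. From $(p,c)$, Player 1 chooses a duration $d\le c$ that occurs on a transition from $p$. Player 2 chooses such a transition $(p,d,p')$, and play continues from $(p',c-d)$. Player 1 wins iff the counter reaches $0$. Deciding the winner is EXPTIME-complete [JSL08].

Fix an instance with initial configuration $(p_0,c)$, where $c\ge1$ and all durations are at most $c$. Let $W$ be the least power of two greater than $c$. Define $\rho(p,e)=0$ for $e\ge c$, and for $0\le e<c$ define
$$\rho(p,e)=\min\Big(W,\ \min_d\big(d+\max_{p'}\rho(p',e+d)\big)\Big).$$
Here $d$ ranges over the durations at $p$, and $p'$ over the targets of the transitions $(p,d,p')$.

Downward induction on $e$ shows that $\rho(p,e)\ge c-e$, with equality iff $e\le c$ and Player 1 wins from $(p,c-e)$. So he wins the instance iff $\rho(p_0,0)\le c$.

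### 6.2 Gadgets

Let $K=256W^2$, so $k=K/2-1$, and let $B_0=K/2$. The initial credit is $0$. The bidding game has three special vertices:

- $\top$, with a self-loop of weight $0$;
- $\bot$, with a self-loop of weight $-1$;
- $t_0$, with a single edge of weight $-c$ to $\top$.

All other weights are nonnegative, and are $0$ unless stated otherwise. Player 1 therefore loses exactly when the play reaches $\bot$, or reaches $t_0$ with energy below $c$.

For the analysis, record the energy $e$, truncated at $c$, in the vertex, and treat the copies of $\top$, $\bot$ and $t_0$ as sinks. This gives a finite frugal-safety game. Let $T(v,e)$ be its thresholds, and put $T(v,e)=T(v,c)$ for $e>c$. Writing $[e<c]$ for the indicator of $e<c$, we have
$$T(\top,e)=0,\qquad T(\bot,e)=K,\qquad T(t_0,e)=K\cdot[e<c].$$
At every other vertex (1) holds, where an edge of weight $d$ to $u$ contributes the value $T(u,e+d)$.

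**Constants and a test.** Let $z_0\in\{\top,t_0\}$, and let $\sigma_0,\sigma_1,\dots$ be bits. Give a new vertex $z_{i+1}$ one edge to $z_i$, and one edge to $\bot$ if $\sigma_i=1$ or to $\top$ if $\sigma_i=0$. For $j\le\log_2K$ no rounding occurs, and
$$T(z_j,e)=2^{-j}\Big(T(z_0,e)+K\sum_{i<j}\sigma_i2^i\Big).$$
With $z_0=\top$ and $2^j=K$, we obtain a *constant vertex* with any prescribed threshold in $\{0,\dots,K-1\}$. With $z_0=t_0$ and $2^j=K/(2W)$, we obtain a *test vertex* $t$ with
$$T(t,e)=B_0-4W+2W\cdot[e<c].$$

**Ladders.** Let $2^\ell=16W$. A ladder has a nonempty set $I$ of input vertices, a weight $d\ge0$, and an integer shift $\gamma\in[0,4W]$. Its vertices are $g_0,\dots,g_\ell$, and $g_\ell$ is its *top*. Each $g_{j+1}$ has an edge to $g_j$ and an edge of weight $d$ to each input. The vertex $g_0$ is a constant vertex with threshold
$$f=B_0-(\gamma+\tfrac12)2^\ell\ \ \text{in a \emph{max-ladder}},\qquad f=B_0+(\gamma+\tfrac12)2^\ell\ \ \text{in a \emph{min-ladder}}.$$
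Both values lie in $\{0,\dots,K-1\}$.

**Lemma 17.** *Suppose the inputs contribute even values $x_u$, for $u\in I$, that are within $4W$ of $B_0$ and within $\gamma$ of each other. Then evaluating (1) along the ladder gives the value $\max_u x_u-\gamma$ at the top of a max-ladder, and $\min_u x_u+\gamma$ at the top of a min-ladder.*

*Proof.* For a max-ladder, let $\mu=\max_ux_u$ and $D=\mu-f$. Since $|\mu-B_0|\le4W<2^{\ell-1}$, we have $\lfloor D/2^\ell\rfloor=\gamma$.

We show by induction that $g_j$ has value $\mu-\lfloor D/2^j\rfloor$. This holds for $j=0$. For $j<\ell$, the value of $g_j$ is at most $\mu-\gamma$, so it is the minimum among the neighbors of $g_{j+1}$. The maximum is $\mu$, which is even. Hence $g_{j+1}$ has value
$$\Big\lceil\frac{\mu-\lfloor D/2^j\rfloor}{2}\Big\rceil+\frac\mu2=\mu-\lfloor D/2^{j+1}\rfloor .$$

For a min-ladder, let $\mu=\min_ux_u$ and $D=f-\mu$. Now $g_j$ is the maximal neighbor of $g_{j+1}$, and the same induction gives it the value $\mu+\lfloor D/2^j\rfloor$. ∎

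### 6.3 The reduction

**Theorem 18.** *Deciding whether Player 1 wins an energy discrete-bidding game from a given configuration with a given initial credit is EXPTIME-complete. Hardness holds for initial credit $0$.*

*Proof.* For membership, let Player 1 announce his action first in the explicit game. Strategies are pure, so this does not change where he wins. The result is a turn-based energy game of exponential size, which can be solved in time polynomial in its size and its largest absolute weight [BCD+11].

For hardness, we connect the gadgets as follows.

- For each state $p$ and each duration $d$ at $p$, take a max-ladder with weight $d$ and shift $4W-2d$. Its inputs are the vertices $p'$ for which $(p,d,p')$ is a transition. Call its top $r_{p,d}$.
- For each state $p$, take a min-ladder with weight $0$ and shift $4W$. Its inputs are $t$ and all the vertices $r_{p,d}$. Its top is the vertex $p$.

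The construction takes polynomial time.

Suppose the inputs of the max-ladders contribute even values $x_{p',d}\in[B_0-2,B_0+2W]$. Since $d\le W-1$, they differ by at most $2W+2\le4W-2d$. By Lemma 17, $r_{p,d}$ gets the value $\max_{p'}x_{p',d}+2d-4W$. This value is even and lies in $[B_0-4W,B_0]$, as does $T(t,e)$. By Lemma 17 again, $p$ gets the value
$$\min\Big(B_0+2W\cdot[e<c],\ \min_d\big(2d+\max_{p'}x_{p',d}\big)\Big). \tag{3}$$

We claim that $T(p,e)=B_0+2\rho(p,e)$ for all $p$ and $e$.

Consider first $e=c$. Let $\Phi$ be the map that takes an integer value for each state and evaluates the two layers of ladders by (1), with $t$ at value $B_0-4W$. The vector $x=(T(p,c))_p$ is a fixed point of $\Phi$. The right side of (1) is monotone and commutes with adding an even number to all values. Hence, for $j\in\mathbb N$,
$$x'\le x''+2j\quad\Longrightarrow\quad\Phi(x')\le\Phi(x'')+2j .$$
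By (3), $\Phi$ maps both constant vectors $B_0+2$ and $B_0-2$ to the constant vector $B_0$.

If $x\le B_0+2j$ with $j\ge1$, then comparing $x$ with $B_0+2$ gives $x=\Phi(x)\le B_0+2(j-1)$. Repeating this gives $x\le B_0$. Comparing with $B_0-2$ gives $x\ge B_0$ in the same way. So the claim holds for $e\ge c$.

For $e<c$, use downward induction. The values $x_{p',d}=T(p',e+d)=B_0+2\rho(p',e+d)$ are even and lie in $[B_0,B_0+2W]$. So (3) applies, and it equals $B_0+2\rho(p,e)$.

Thus Player 1 wins from $\langle p_0,B_0+2c\rangle$ with credit $0$ iff $\rho(p_0,0)\le c$, that is, iff he wins the countdown game. ∎

## 7 Discussion

Avni and Sadhukhan [AS25a] observed that binary budgets might be expected to make parity bidding games exponentially harder than turn-based games, although both lie in NP and coNP. Theorem 16 shows that there is no such gap for any prefix-independent objective. Theorem 18 shows that the gap does occur for energy objectives with a given credit. Since P $\ne$ EXPTIME, the hypothesis of prefix independence cannot be removed from Theorem 11.

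Our algorithm inherits the very large exponent of Theorem 2, and we do not claim that it is practical. Any faster algorithm for $\ell_\infty$-contractions can be substituted. A polynomial algorithm for the problem must in any case solve turn-based parity games, which reduce to bidding games with $k=0$ [AAH21].

The reduction relies on shift invariance, and hence on the total budget being constant. It does not apply to poorman bidding, where the winning bid is paid to a bank, and we leave that case open.
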